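# A short proof of the survival theorem for reactive gambling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler doubles the bet after each win and halves it after each loss. Guha Roy, Peres, Qin and Zuo determined when the survival probability is positive. They showed that it is Hölder continuous and singular in the initial fortune, and analytic and strictly decreasing in the winning probability. We give a short, self-contained proof of all these statements. A three-term linear recurrence replaces their ladder decomposition, their concentration estimates and their use of ergodic theory. The proof also gives a slightly larger Hölder exponent with constant one.

## 1. The theorem

Let $0<p<1$ and $q=1-p$. Let $\xi_1,\xi_2,\dots$ be independent, equal to $1$ (a win) with probability $p$ and to $-1$ (a loss) with probability $q$. Put $R_0=0$ and $R_n=\xi_1+\dots+\xi_n$. The target bet in round $n$ is $B_n=2^{R_{n-1}}$, and the fortune is
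$$W_0=x\ge1,\qquad W_n=W_{n-1}+\xi_n\min\{B_n,W_{n-1}\}.$$
Let $f(x,p)$ be the probability of *survival*, the event that $W_n>0$ for all $n$.

**Theorem.**

**(a)** $f(x,p)>0$ if and only if $x>2$ and $p<1/2$. In that case also $f(x,p)<1$.

**(b)** Let $p<1/2$ and $\beta=\log_2(1+p+p^2q^2)$. For all $x\ge2$ and $r>0$,
$$0<f(x+r,p)-f(x,p)\le r^{\beta}.$$
Moreover, $f(x,p)\to1$ as $x\to\infty$, and
$$\lim_{x\downarrow2}\frac{\log f(x,p)}{\log(x-2)}=\log_{1/2}q.$$

**(c)** For $p<1/2$, the function $f(\cdot,p)$ has derivative zero almost everywhere.

**(d)** For $x>2$, the function $f(x,\cdot)$ is real analytic and strictly decreasing on $(0,1/2)$.

### Previous results

The theorem is due to Guha Roy, Peres, Qin and Zuo [5, Theorems 1.1, 1.4, 1.5 and Corollary 1.2]. In place of $\beta$ they have the exponent
$$\alpha=-\tfrac12\log_2\rho,\qquad \rho=\frac{1+q^2/(1+c^2)}{2(1+p)},\qquad c=\frac{pq}{1+p}.\tag{1}$$
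Theirs is the only complete proof I know of.

General theory gives parts of the result. As noted in [5], Hölder continuity with an unspecified exponent follows from Aoun and Guivarc'h [1]. The entropy criterion of Nicol, Sidorov and Broomhead [6] gives singularity for small $p$.

### What is new

The contribution is a simpler proof. Its main step, Lemma 3, uses only that a bounded solution of $u_k=pu_{k+1}+qu_{k-1}$ is constant when $p<q$. Both the Hölder bound and singularity follow from this lemma in a few lines.

| Step | Proof in [5] | Proof here |
|---|---|---|
| Survival criterion | Coupling of two normalized chains; comparison of three hitting times | One identity and the pattern win, loss, loss |
| Positivity, $f<1$, strict increase | Three separate arguments | One observation about the support |
| Hölder bound | Ladder digits, their generating function, Fourier inversion mod 4, atom bounds for digit sums | Lemma 3 and one inequality |
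| Singularity | Ladder digits, ergodicity, mutual singularity of ergodic measures | Lemma 3 makes the derivative bounded, and scaling makes it zero |
| Analyticity | Fractional moments and a uniform finite-horizon approximation | The Hölder bound is itself the required coefficient bound |

We check in Section 6 that $\beta>\alpha$, so the theorem above contains the original statements.

Two ingredients come from [5] and are reproved here: the representation by the series $S$, and its functional equation. The short arguments for the exponent at $x=2$ and for weak monotonicity in $p$ are also theirs. Beyond these, the proof uses only textbook facts.

We do not treat the supplements in Sections 5 and 6 of [5]. These give larger exponents with constants greater than one, a computer-assisted bound on the optimal exponent, and the extension to unequal multipliers.

## 2. The phase transition

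Let
$$S_n=\sum_{j=1}^n\mathbf 1_{\{\xi_j=1\}}B_j,\qquad S=\lim_{n\to\infty}S_n\in[0,\infty].$$

**Lemma 1.** $f(x,p)=\mathbb P(S\le x-2)$ for all $x\ge1$ and $0<p<1$.

*Proof.* We have
$$V_n:=x+\sum_{j=1}^n\xi_jB_j=x-2-S_n+2B_{n+1},$$
because both sides start at $x$ and change by $\xi_nB_n$ in round $n$.

If $S\le x-2$, then $V_n\ge2B_{n+1}$ for all $n$. By induction no bet is capped and $W_n=V_n>0$.

Conversely, a survivor pays the full target bet at every loss, since losing a capped bet means ruin. So on survival, $V_n\ge W_n>0$ for all $n$. Almost surely there are infinitely many $n$ for which rounds $n+1,n+2,n+3$ are a win, a loss and a loss. For each such $n$, a survivor has
$$0<V_{n+3}=V_n+(1-2-1)B_{n+1}=x-2-S_n.$$
Hence $S\le x-2$. ∎

Since $S>0$ almost surely, $f(x,p)=0$ for $x\le2$.

The series $S$ adds up all the increases of the sequence $(B_n)$, so $S\ge\sup_nB_n-1$. For $p\ge1/2$ the walk $R_n$ is almost surely unbounded above. Thus $S=\infty$ and $f(x,p)=0$.

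**From now on, $p<1/2$.** By the strong law of large numbers, $B_n$ decays exponentially, so $S<\infty$ almost surely. Let $\mu$ be the law of $S$ and $F$ its distribution function. Then $f(x,p)=F(x-2)$, which tends to $1$ as $x\to\infty$.

Splitting the series after $n$ rounds gives
$$S=S_n+2^{R_n}S^{(n)},\tag{2}$$
where $S^{(n)}$ has law $\mu$ and is independent of the first $n$ rounds. For $n=1$, this says that $S=1+2S^{(1)}$ after a win and $S=S^{(1)}/2$ after a loss. Hence, for every Borel set $E\subset\mathbb R$,
$$\mu(E)=p\,\mu\Big(\frac{E-1}{2}\Big)+q\,\mu(2E).\tag{3}$$
In particular,
$$F(t)=p\,F\Big(\frac{t-1}{2}\Big)+q\,F(2t).\tag{4}$$

**Lemma 2.** $F$ is strictly increasing on $[0,\infty)$.

*Proof.* The support of $\mu$ is closed and nonempty. By (3), it is mapped into itself by $t\mapsto t/2$ and $t\mapsto2t+1$, and hence by their composition $t\mapsto t+1$. Repeated halving shows that it contains $0$. It therefore contains all nonnegative integers, all nonnegative dyadic rationals, and finally all of $[0,\infty)$. ∎

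In particular $0<F(t)<1$ for every $t>0$. This completes **(a)** and proves the lower bound in (b).

## 3. Periodic sets and the Hölder bound

**Lemma 3.** Let $m$ be any finite Borel measure on $\mathbb R$ satisfying (3). If $E$ is a Borel set with $E+2=E$, then $m(2^{-k}E)=m(E)$ for all integers $k\ge0$.

*Proof.* Put $u_k=m(2^{-k}E)$. For $k\ge1$, the set $2^{-k}E$ is invariant under translation by $1$, so (3) gives $u_k=pu_{k+1}+qu_{k-1}$. Therefore
$$u_{k+1}-u_k=(q/p)^k(u_1-u_0).$$
Since $q/p>1$ and $(u_k)$ is bounded, all these differences vanish. ∎

For $m=\mu$, the lemma says that the law of $S$ modulo $2$ is invariant under doubling. Invariance modulo $1$ is obtained in [5] from the ladder decomposition.

**Proof of (b).** Let $I$ be a half-open interval of length $r\le1$, and put $E=I+2\mathbb Z$. We use (2) on two disjoint events:

- If the first round is a win, then $S=1+2S^{(1)}$.
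- If the first four rounds are loss, win, loss, win, then $S=1+S^{(4)}$.

Together with Lemma 3, this gives
$$\mu(E+1)\ \ge\ p\,\mu(E/2)+p^2q^2\mu(E)=(p+p^2q^2)\,\mu(E).$$
The sets $E$ and $E+1$ are disjoint, and their union is $I+\mathbb Z$. Adding $\mu(E)$ to both sides and using Lemma 3 again, we get
$$2^\beta\mu(I+2\mathbb Z)\le\mu(I+\mathbb Z)=\mu(2I+2\mathbb Z).\tag{5}$$
Choose $n\ge1$ with $2^{-n}<r\le2^{1-n}$, and apply (5) to $I,2I,\dots,2^{n-1}I$. This yields
$$\mu(I)\le\mu(I+2\mathbb Z)\le2^{-n\beta}\le r^\beta.$$
For $r>1$ the bound $\mu(I)\le r^\beta$ is trivial.

It remains to find the exponent at $x=2$. Since $F$ vanishes on $(-\infty,0]$, equation (4) gives $F(t)=qF(2t)$ for $t\le1$. Hence
$$q^{n+1}F(1)\le F(t)\le q^nF(1)\qquad\text{for }2^{-n-1}\le t\le2^{-n},\ n\ge0.$$
As $F(1)>0$, it follows that $\log F(t)/\log t\to\log_{1/2}q$ as $t\downarrow0$. ∎

## 4. Singularity

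**Proof of (c).** The derivative $g=F'$ exists almost everywhere, is nonnegative, and satisfies $\int g\le1$. Differentiating (4) gives
$$g(t)=\frac p2\,g\Big(\frac{t-1}2\Big)+2q\,g(2t)\qquad\text{for almost every }t.\tag{6}$$
So the finite measure $m(dt)=g(t)\,dt$ satisfies (3).

Let $I$ be an interval of length $|I|\le2$, and put $E=I+2\mathbb Z$. By Lemma 3,
$$\int_Ig\ \le\ \int_Eg\ =\ \int_{2^{-k}E}g\ \xrightarrow[k\to\infty]{}\ \frac{|I|}2\int_{\mathbb R}g.$$
The limit holds for every integrable function (Fejér's lemma). Indeed, $2^{-k}E$ has period $2^{1-k}$ and fills the fraction $|I|/2$ of each period. The limit is therefore clear for step functions, which are dense in $L^1$.

Shrinking $I$ to a point shows that $g\le1/2$ almost everywhere. But (6) gives $\|g\|_\infty\ge2q\|g\|_\infty$, and $2q>1$. Hence $g=0$ almost everywhere. ∎

Testing a density against rapid oscillations goes back to Erdős [4]. It was applied to the maps $t/2$ and $t+1$ by Barnsley and Elton [2]; see also [6]. Periodization is a standard device for two-scale equations [3].

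## 5. Dependence on the winning probability

As in [5], and following Peres [7], we let the winning probability be complex. The difference is that we sort outcomes by the size of the bet when $S_n$ passes $x-2$, rather than by the time at which it does so.

**Proof of (d).** Fix $t=x-2>0$ and let $T=\inf\{n:S_n>t\}$.

For $j\ge0$ and $k\in\mathbb Z$, let $c_{j,k}$ count the outcome words with $j$ wins and $j+k$ losses along which $S_n$ first exceeds $t$ at the last letter. Put
$$H_k(z)=(1-z)^k\sum_{j\ge0}c_{j,k}\,\big(z(1-z)\big)^j.$$
If the winning probability is $z\in(0,1)$, then $H_k(z)=\mathbb P_z(T<\infty,\ R_T=-k)$. So Lemma 1 gives
$$1-f(x,z)=\sum_{k\in\mathbb Z}H_k(z).\tag{7}$$

*Analyticity.* Fix $p<1/2$. On the event $\{T=n,\ R_n=-k\}$, round $n$ is a win with $B_n=2^{-k-1}$, so $t<S_n\le t+2^{-k-1}$. If also $S^{(n)}\le1/2$, then (2) gives $t<S\le t+2^{-k}$. Using independence, summing over $n$ and applying (b), we obtain
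$$F(1/2)\,H_k(p)\le2^{-k\beta}\le(1+p)^{-k}\qquad(k\ge0).\tag{8}$$
Here $F(1/2)>0$ by Lemma 2.

Consider the open set
$$U=\Big\{z\in\mathbb C:\ |z(1-z)|<pq,\quad 1<\frac{|1-z|}{q}<1+p\Big\}.$$
The power series in the definition of $H_k$ has nonnegative coefficients and converges at $pq$. So $H_k$ is holomorphic on $U$, and there
$$|H_k(z)|\le\Big(\frac{|1-z|}{q}\Big)^kH_k(p).$$
Use (8) for $k\ge0$ and $H_k(p)\le1$ for $k<0$. Both halves of the series (7) are then dominated by convergent geometric series, locally uniformly on $U$. The sum is therefore holomorphic on $U$.

The set $U$ contains the real interval $(p^2,p)$. As $p$ ranges over $(0,1/2)$, these intervals cover $(0,1/2)$. So $f(x,\cdot)$ is real analytic there.

*Strict decrease.* Changing losses into wins cannot decrease any term of $S$. Couple all values of $p$ by declaring round $n$ a win when the $n$th of a sequence of independent uniform variables is below $p$. This shows that $f(x,\cdot)$ is nonincreasing. Being analytic, it is either strictly decreasing or constant on $(0,1/2)$.

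For each $n$ we have $f(x,p)\le\mathbb P_p(S_n\le t)$, and the right side is a polynomial in $p$. Hence
$$\limsup_{p\uparrow1/2}f(x,p)\le\mathbb P_{1/2}(S_n\le t)\ \xrightarrow[n\to\infty]{}\ f(x,1/2)=0.$$
Since $f(x,\cdot)>0$ on $(0,1/2)$, it is not constant. ∎

The theorem is proved.

## 6. Comparison with the exponent of [5]

We verify that the exponent $\alpha$ in (1) satisfies
$$\log_2(1+p)<\alpha<\beta\qquad(0<p<1/2).$$
Write $s=1+p\le3/2$ and $w=p^2q^2\in(0,1/16)$. Then $c^2=w/s^2$ and $s(1+q^2)=2-w/q$. The bounds $1-c^2\le(1+c^2)^{-1}\le1$ give
$$1>1-\frac{w}{2q}\ \ge\ s^2\rho\ \ge\ 1-\frac w2\Big(\frac1q+\frac{q^2}{s}\Big)\ \ge\ 1-\frac98w.$$
The last step uses that the convex function $1/q+q^2$ is at most $9/4$ on $[1/2,1]$.

The inequality $s^2\rho<1$ says that $\alpha>\log_2(1+p)$. The lower bound on $s^2\rho$ gives
$$4^{\beta-\alpha}=\Big(1+\frac ws\Big)^2s^2\rho\ \ge\ \Big(1+\frac43w\Big)\Big(1-\frac98w\Big)=1+w\Big(\frac5{24}-\frac32w\Big)>1.$$
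So $\beta>\alpha$. Since increments of $f$ are at most $1$, part (b) implies the bound $f(x+r,p)-f(x,p)\le r^\alpha$ of [5] for every $r>0$.

Finally, substituting $p=1/2$ shows that, as $p\uparrow1/2$,
$$\alpha\to\tfrac12\log_2\tfrac{111}{46}=0.6354\ldots,\qquad\beta\to\log_2\tfrac{25}{16}=0.6438\ldots.$$
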